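\documentclass{amsart}

\usepackage{amsmath, amssymb, mathrsfs}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\LG}{{}^L G}
\newcommand{\GL}{{\rm GL}}
\newcommand{\gG}{\gamma_F^{\rm Gal}}
\newcommand{\para}[1]{\bigskip\noindent{\bf #1}}

\begin{document}

\title{Characterization of $\gamma$-factors: the case of unknown Euler factors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider a rule which attaches $\gamma$-factors to the irreducible representations of a reductive group over local fields of characteristic $p$, and Euler factors to the unramified ones, in such a way that global functional equations hold. No representation of the $L$-group is given, and no growth condition is imposed. We show that if the rule is algebraic in the representation and its Euler factors have bounded complexity, then it is a finite product of integral powers of Deligne-Langlands factors $\gamma(js+s_0, r \circ \varphi_\pi, \psi)$, up to a value of the central character and a root of unity independent of $\pi$. For ${\rm GL}_n$ over quadratic algebras we list all such rules. As an application, the two Asai factors are essentially the only extensions of the Rankin-Selberg factor whose global $L$-functions have boundedly many poles.
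\end{abstract}

\maketitle

\section{Introduction}

Let $E/F$ be a separable quadratic extension of local fields of characteristic $p$, let $\psi$ be a non-trivial character of $F$, and let $\pi$ be an irreducible smooth representation of $\GL_n(E)$ with Langlands parameter $\sigma$. In \cite{hl}, Henniart and Lomel\'i identify the Asai factor of the Langlands-Shahidi method with the Galois factor of the tensor induction of $\sigma$:
\begin{equation*}
   \gamma_{E/F}(s,\pi,r_{\mathcal{A}},\psi) = \gG(s,{}^\otimes{\rm I}(\sigma),\psi).
\end{equation*}
They deduce this from a uniqueness theorem: a list of local properties, which includes multiplicativity and the case $n=1$, together with the functional equation of the global Asai $L$-function, leaves only one possibility.

Theorems of this kind go back to Shahidi \cite{sh}. They are now known for cubic Asai factors \cite{hl3} and, in positive characteristic, for all factors of the Langlands-Shahidi method \cite{gal}. Genestier and Lafforgue construct and characterize the factors attached to an arbitrary representation of the dual group (\S~7 of \cite{gl}). The Asai equality in characteristic zero is due to Shankman \cite{shan}. In all these results a representation $r$ of the $L$-group is given in advance. The factors at the unramified places are thereby prescribed, and the theorem concerns the ramified places.

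In this paper we prescribe the factors nowhere. We fix a reductive group, together with its twists by a finite group of automorphisms; the Asai case of degree $m$ is that of $\GL_n^m$ and the symmetric group $S_m$. A \emph{system of $\gamma$-factors} comes with its own Euler factors. We ask that it be natural, that it vary algebraically with $\pi$ and by a character with $\psi$, that the Euler factors have bounded complexity, and that the Euler products satisfy a functional equation. We do not assume multiplicativity in any explicit form, nor stability, nor any bound on the roots of the Euler factors, nor any relation between the Euler factors for different residue fields. Theorem~3.3 says that every such system has the form
\begin{equation} \label{main}
   \gamma(s,\pi,\psi) = \zeta \, \omega_\pi(z) \prod_i \gG(j_i s + s_i, r_i \circ \varphi_\pi, \psi)^{n_i}.
\end{equation}
Here the $r_i$ are finitely many representations of the $L$-group, $j_i \geq 1$ and $n_i$ are integers, $\varphi_\pi$ is the parameter of $\pi$, $z$ is a constant central element, and $\zeta$ is a root of unity independent of $\pi$ and $s$. Every product of Galois factors as in \eqref{main} occurs. Thus Langlands' definition of local factors is a consequence of the functional equation.

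The unramified part of the proof rests on a characterization of Artin $L$-functions (Theorem~3.4): an Euler product of bounded degree, whose factors depend only on the degree of a point and on its Frobenius class in a finite group, is rational on every curve only if it is essentially a product of Artin $L$-functions. The closest earlier results are those of Estermann \cite{es}, Kurokawa \cite{ku} and Moroz \cite{mo} on the meromorphy of Euler products built from one fixed polynomial, and we use their formal factorization into $L$-functions. Here the polynomial may change arbitrarily with the residue field. To control it we construct curves whose $L$-functions have a multiplicatively isolated zero, by Katz's method of moments \cite{ka}; the use of monodromy to obtain independent zeros is familiar from \cite{ko}. The ramified part uses Poincar\'e series, as do \cite{sh,gal} and \S~1 of \cite{gl}.

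In \S~5 we return to the Asai case. We show that the split places alone determine the Asai factor of any degree, up to the quadratic twist and the normalization, if the global $L$-functions have boundedly many poles. For quadratic algebras we find all the possible $\zeta$. We also extend the theorem to inner forms, and show that it fails without the boundedness hypothesis.

Our results are confined to positive characteristic. In the Asai case the functional equation is needed only for cuspidal representations. For other groups we also require it for the principal series attached to Hecke characters of finite order.

\section{Reductive groups and Galois $\gamma$-factors}

\noindent{\bf 2.1} Fix a prime $p$, a split connected reductive group $\bf G$ over $\F_p$ with a pinning, and a finite group $\Delta$ acting on $\bf G$ by pinned automorphisms. Let $\bf T$ be the maximal torus and $\bf Z$ the center, and put $\LG = \widehat{G}(\C) \rtimes \Delta$. A $\Delta$-torsor $\E$ over a field of characteristic $p$ defines forms $G \supset T \supset Z$ of these groups, with $G$ quasi-split.

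Let $\mathscr{A}(p)$ be the class of quadruples $(F,\E,\pi,\psi)$, where $F$ is a local field of characteristic $p$, $\E$ is a $\Delta$-torsor over $F$, $\pi$ is an irreducible smooth representation of $G(F)$, and $\psi$ is a non-trivial character of $F$. We write $q = p^d$ for the cardinality of the residue field, $\omega_\pi$ for the central character, and $\psi^a(x) = \psi(ax)$. A quadruple is \emph{unramified} if $\E$ is unramified, $\pi$ has a non-zero $G(\mathcal{O}_F)$-fixed vector and $\psi$ has conductor $\mathcal{O}_F$. Then $(F,\E,\pi)$ is determined up to isomorphism by $d$ and by the Satake parameter, a semisimple class $g$ in $\LG$.

The \emph{Asai case} is ${\bf G} = \GL_n^m$, $\Delta = S_m$. Here $\E$ amounts to an \'etale algebra $E/F$ of degree $m$, and $G(F) = \GL_n(E)$. The Asai representation $r_{\mathcal{A}}$ is the natural action of $\LG$ on $(\C^n)^{\otimes m}$.

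\para{2.2} Fix a prime $\ell_0 \neq p$ and an isomorphism $\overline{\Q}_{\ell_0} \simeq \C$. Genestier and Lafforgue attach to $(F,\E,\pi)$ a semisimple parameter $\varphi_\pi : \mathcal{W}_F \to \LG$ (Th\'eor\`eme~0.1 and \S~8 of \cite{gl}). It is compatible with isomorphisms, Satake parameters, normalized parabolic induction and unramified twists. For a cuspidal representation $\Pi$ over a global function field, with central character of finite order, the $\varphi_{\Pi_v}$ are the semisimplified restrictions of a global parameter of \cite{vl}. In the Asai case $\varphi_\pi$ is given by the usual correspondence, and $r_{\mathcal{A}} \circ \varphi_\pi$ is the semisimplification of ${}^\otimes{\rm I}(\sigma)$.

For a representation $r$ of $\LG$ we have the Deligne-Langlands factor $\gG(s,r \circ \varphi_\pi,\psi)$. For an unramified quadruple it equals $L(1-s,\pi,\tilde r)/L(s,\pi,r)$, where $L(s,\pi,r) = \det(1 - q^{-s} r(g))^{-1}$. By the theorems of Grothendieck, Deligne and Laumon \cite{lau}, these are the factors in the functional equation of the rational function $L^S(s,\Pi,r)$.

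\para{2.3} Let $\Gamma$ be a finite group. A \emph{$\Gamma$-curve} over a finite field $\F_q$ is a smooth connected curve $X$ over $\F_q$ with a homomorphism $\pi_1(X) \to \Gamma$ which is surjective on the geometric fundamental group. The field of constants of $X$ may be larger than $\F_q$. A closed point $x$ has a degree $d_x$ over $\F_q$ and a Frobenius class $g_x$.

By Krasner's lemma and weak approximation, a separable extension of a global field can be given prescribed completions at finitely many places. We use this freely. For example, \emph{every pair $(d,g)$ occurs as $(d_x,g_x)$ on some $\Gamma$-curve}. Indeed, embed $\Gamma$ in a symmetric group $S_N$. There is an $S_N$-extension of $\F_{q^d}(t)$ with Frobenius $g$ at $t=0$ and with one inertia group generated by a transposition, so that $S_N$ is also the geometric Galois group. Take the fixed field of $\Gamma$.

We write $\bmu$ for the group of complex roots of unity and $\mu$ for the M\"obius function.

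\section{Characterization of Galois factors}

\noindent{\bf 3.1} A \emph{system of $\gamma$-factors} assigns an element $\gamma(s,\pi,\psi) \in \C(p^{-s})^\times$ to each quadruple in $\mathscr{A}(p)$, and Euler factors to the unramified ones, subject to five properties. The first four are local.

\begin{itemize}

\item[(i)] (Naturality). \emph{Isomorphic quadruples have the same $\gamma$-factor.}

\item[(ii)] (Algebraicity). \emph{Fix $F$, $\E$, $\psi$ and a supercuspidal representation $\tau$ of a Levi subgroup $M(F)$. There are polynomials $P_\chi$, $Q_\chi$ in $p^{-s}$, whose coefficients are regular functions of the unramified character $\chi$ of $M(F)$ and which are non-zero for every $\chi$, such that $\gamma(s,\pi,\psi) = P_\chi/Q_\chi$ whenever $\pi$ has supercuspidal support $(M,\tau\chi)$.}

\item[(iii)] (Dependence on $\psi$). \emph{The map $a \mapsto \gamma(s,\pi,\psi^a)/\gamma(s,\pi,\psi)$ is a homomorphism $F^\times \to \C(p^{-s})^\times$ with open kernel.}

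\item[(iv)] (Euler factors). \emph{For unramified quadruples,
\begin{equation*}
   \gamma(s,\pi,\psi) = L^\vee(1-s,\pi)/L(s,\pi),
\end{equation*}
where $L$ and $L^\vee$ are rational functions of $Y = q^{-s}$ which equal $1$ at $Y=0$ and depend only on $(d,g)$. Moreover $L$ is bounded, in the following sense. There are an integer $D$ and a finite-dimensional space $\mathcal{V}$ of regular class functions on $\LG$ such that, for each $d$, we have $L = A_d(g,Y)/B_d(g,Y)$ with $A_d, B_d \in 1 + Y\mathcal{V}[Y]$ and $\deg A_d + \deg B_d \leq D$.}

\end{itemize}

\para{3.2} The fifth property is global.

\begin{itemize}

\item[(v)] (Functional equation). \emph{Let $k$ be a global function field of characteristic $p$, $\E$ a $\Delta$-torsor over $k$, and $\Psi$ a non-trivial character of $\A_k/k$. Let $\Pi$ be a cuspidal automorphic representation of $G(\A_k)$, or a constituent of the principal series attached to a character of finite order of $T(k) \backslash T(\A_k)$. For every sufficiently large finite set of places $S$, the formal Euler products $L^S(s,\Pi)$ and $L^{\vee,S}(s,\Pi)$ are rational functions of $p^{-s}$, and
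\begin{equation*}
   L^S(s,\Pi) = \prod_{v \in S} \gamma(s,\Pi_v,\Psi_v) \cdot L^{\vee,S}(1-s,\Pi).
\end{equation*}
In the Asai case this is required for cuspidal $\Pi$ only.}

\end{itemize}

If the Euler products converge in a half-plane and continue meromorphically, rationality follows from the functional equation. Systems form a group under multiplication. By \S~2.2, $\gG(js+s_0, r \circ \varphi_\pi,\psi)$ is a system for every $r$, every integer $j \geq 1$ and every $s_0 \in \C$, with Euler factor $L(js+s_0,\pi,r)$.

\para{3.3. Theorem.} \emph{Let $\gamma$ be a system of $\gamma$-factors. There are finitely many irreducible representations $r_i$ of $\LG$, integers $j_i \geq 1$ and $n_i$, complex numbers $s_i$, an element $z \in {\bf Z}(\F_p)^\Delta$ and roots of unity $\zeta(F,\E,\psi)$ such that
\begin{equation*}
   \gamma(s,\pi,\psi) = \zeta(F,\E,\psi) \, \omega_\pi(z) \prod_i \gG(j_i s + s_i, r_i \circ \varphi_\pi, \psi)^{n_i}
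\end{equation*}
for every $(F,\E,\pi,\psi) \in \mathscr{A}(p)$. For all but finitely many $d$, the Euler factors are $L(s,\pi) = \prod_i L(j_i s + s_i,\pi,r_i)^{n_i}$.}

\bigskip

Conversely, every such expression is a system, provided that $\zeta$ satisfies (i) and (iii), is trivial on unramified quadruples, and has product $1$ over the places of each global field.

We deduce Theorem~3.3 from the following result, which is proved in \S~4.

\para{3.4. Theorem.} \emph{Let $\Gamma$ be a finite group. For $d \geq 1$ and $g \in \Gamma$, let $R_{d,g}(Y)$ be a rational function which equals $1$ at $Y=0$ and depends only on $d$ and the class of $g$. Assume that the degrees of its numerator and denominator add up to at most $D$, and that $\prod_{x} R_{d_x,g_x}(t^{d_x})$ is rational in $t$ for every $\Gamma$-curve over $\F_p$. Then there are virtual characters $V_{j,h}$ of $\Gamma$, indexed by $1 \leq j \leq 4D^2$ and $h \in \C^\times$ and almost all zero, such that for all but finitely many $d$
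\begin{equation} \label{standard}
   R_{d,g}(Y) = \prod_{j,h} \det\bigl(1 - h^d \, V_{j,h}(g) \, Y^j\bigr)^{-1}.
\end{equation}
}

\bigskip

The $V_{j,h}$ can be recovered from $R$ as follows. For any family $R$, write $Y \frac{d}{dY} \log R_{d,g} = \sum_{e \geq 1} \rho_{d,g}(e) Y^e$, and define class functions $C_j(M)$ by the equivalent formulas
\begin{equation} \label{mobius}
   C_j(M)(g) = \sum_{i \mid j} \mu(i) \, \rho_{iM,g^i}(j/i), \qquad \rho_{d,g}(e) = \sum_{j \mid e} C_j(de/j)(g^{e/j}).
\end{equation}
For the right side of \eqref{standard} one has $C_j(M) = j \sum_h h^M V_{j,h}$.

\para{3.5.} \emph{Proof of Theorem~3.3.} For $\nu \geq 2$ put $\Gamma_\nu = \widehat{T}[\nu] \rtimes \Delta$. In the Asai case use instead the larger group $\Gamma_\nu = (\bmu_\nu^n \rtimes S_n)^m \rtimes S_m$. A $\Gamma_\nu$-curve with function field $k$ gives a homomorphism $\sigma : {\rm Gal}(\overline{k}/k) \to \LG$, and hence a torsor $\E$ and a representation $\Pi(\sigma)$ to which (v) applies. In general $\Pi(\sigma)$ is a principal series constituent given by class field theory for tori. In the Asai case it is the cuspidal representation attached by \cite{ll} to an irreducible monomial representation. The supercuspidal support of $\Pi(\sigma)_v$ depends only on $\sigma_v$. Where $\sigma$ is unramified, we take $\Pi(\sigma)_v$ unramified, with Satake parameter $\sigma({\rm Frob}_v)$.

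\medskip

{\sc Step 1}: the Euler factors. By (v), Theorem~3.4 applies to the restriction of $A_d/B_d$ to each $\Gamma_\nu$. Fix $J \geq 4D^2$. By (iv), the class functions $C_j(M)$ on $\LG$, for $j \leq J$ and all $M$, lie in the span $\mathcal{V}'$ of finitely many irreducible characters. Choose $\nu$ so large that the irreducible constituents of the restrictions of these characters to $\widehat{T} \rtimes \Delta$ remain irreducible and distinct on $\widehat{T}[\nu] \rtimes \Delta$.

The highest weight vectors of an irreducible representation of $\LG$ span an irreducible representation of $\widehat{T} \rtimes \Delta$ which determines it, and the other weights have smaller height. By induction on the height, restriction to $\Gamma_\nu$ is injective on $\mathcal{V}'$, and an element of $\mathcal{V}'$ which restricts to a virtual character is a virtual character. Therefore
\begin{equation*}
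   C_j(M) = j \sum_h h^M V_{j,h} \qquad (j \leq J, \ M \text{ large}),
\end{equation*}
with virtual characters $V_{j,h}$ of $\LG$ which vanish for $j > 4D^2$. They do not depend on $J$. Write $h = p^{-s_0}$, and let $\gamma_0$ be the corresponding product of Galois systems, with Euler factors $L_0$ and $L_0^\vee$. For large $d$, the functions $L$ and $L_0$ agree modulo $Y^{J+1}$. Both have degree bounded independently of $J$. Taking $J$ large, we get $L = L_0$ for all $d \geq d_0$, say.

Put $c(\pi,\psi) = \gamma(s,\pi,\psi)/\gamma_0(s,\pi,\psi)$. It satisfies (i)--(iii). For an unramified quadruple with $d \geq d_0$ it equals $L^\vee(1-s,\pi)/L_0^\vee(1-s,\pi)$, which lies in $1 + p^{ds}\C[[p^s]]$. Dividing the two functional equations gives, for $\Pi$ as in (v),
\begin{equation} \label{product}
   \prod_v c(\Pi_v,\Psi_v) = 1 \quad \text{in } \C((p^s)).
\end{equation}

\medskip

{\sc Step 2}: $c = 1$ on all unramified quadruples. Let $d \geq 1$ and $g \in \Gamma_\nu$. Choose $(k,\sigma)$ with a place $x$ of type $(d,g)$, and $\Psi$ unramified at $x$. Let $N \geq \max(d,d_0)$. Let $\Sigma$ consist of the places of degree at most $N$ and those where $\sigma$ or $\Psi$ is ramified, and fix a place $\infty \notin \Sigma$.

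Let $\Phi(y)$ be the product of the monic irreducible polynomials of degree at most $N$ over the residue field at $x$. Every class modulo $\Phi$ is a $p$-th power. Hence, for a large power $a$ of $p$, the Riemann-Roch theorem provides two polynomials
\begin{equation*}
   \phi_i(y) = y^a + y + \sum_{0 \leq l < a/p} u_{il} \, y^{pl} \qquad (i = 1,2),
\end{equation*}
with coefficients regular away from $\infty$, such that:
\begin{enumerate}
   \item at $x$, we have $\phi_1 \equiv 0 \bmod y$, $\phi_1 \equiv 1 \bmod \Phi/y$, and $\phi_2 \equiv 1 \bmod \Phi$;
   \item $\phi_1$ and $\phi_2$ have the same reduction at the other places of $\Sigma$;
   \item $u_{10}$ and $u_{20}$ have poles at $\infty$ of the same order $b$, which is prime to $p$ and large compared with the pole orders of the other coefficients.
\end{enumerate}
Put $k_i = k[y]/(\phi_i)$. Since $\phi_i' = 1$, it is unramified away from $\infty$. At $\infty$ it is totally ramified and $y$ has a pole of order $b$. In $dy = -\sum y^{pl} du_{il}$ the term $l=0$ dominates, so the different has exponent $(a-1)(b+1)$ for both $i$. Total ramification also shows that $\sigma$ keeps its geometric image over $k_i$.

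Compare \eqref{product} for $\Pi(\sigma \vert_{k_i})$ and $\Psi \circ {\rm Tr}$, $i=1,2$. Above $\Sigma - \{x\}$ the two extensions have the same completions, by Hensel's lemma. Above $\infty$ we have unramified representations of the same type and additive characters of the same conductor, and these give the same $c$ by (i), (iii) and (iv). Above $x$, the field $k_1$ has one place of type $(d,g)$. All remaining places of $k_1$ and $k_2$ have degree greater than $N$ and carry unramified quadruples. Hence the value of $c$ at $(d,g)$ is $1$ modulo $p^{Ns}$. As $N$ is arbitrary, it is $1$.

The union of the groups $\widehat{T}[\nu] \rtimes \Delta$ is Zariski dense in $\widehat{T} \rtimes \Delta$. By (ii), when $\E$ and $\psi$ are unramified, $c(\pi,\psi) = 1$ for every constituent $\pi$ of an unramified principal series. This includes every $\pi$ with a non-zero Iwahori-fixed vector.

\medskip

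{\sc Step 3}: $c(\pi,\psi)$ depends on $\pi$ only through $\omega_\pi$. Fix global data $k$, $\E$, $\Psi$ and a character $\omega$ of $Z(k) \backslash Z(\A_k)$, all unramified outside a finite set $S$. Take a place $u \notin S$ which splits $\E$, and a supercuspidal representation $\tau$ of $G(k_u)$ with central character $\omega_u$; there is one of depth zero. We claim that
\begin{equation} \label{poincare}
   c(\tau,\Psi_u) \prod_{v \in S} c(\pi_v,\Psi_v) = 1
\end{equation}
for every irreducible $\pi_S = \otimes_{v \in S} \pi_v$ with central character $\omega_S$.

On the Bernstein component of $\pi_v$ write $c = P_v/Q_v$ as in (ii). After multiplying both by the conjugates of $Q_v$ under the finite group which defines the component, we may assume that their coefficients lie in the Bernstein center. Suppose that \eqref{poincare} fails. Clear the denominator of $c(\tau,\Psi_u)$ in $c(\tau,\Psi_u) \prod P_v - \prod Q_v$. Then some coefficient $\mathfrak{z}$ is non-zero at $\pi_S$; extend it by zero to the other components. Since $\pi_S$ is a quotient of $C_c^\infty(G(k_S),\omega_S)$, this space contains a function $f_S$ with $(\mathfrak{z} f_S)(1) \neq 0$. Let $f_u$ be a matrix coefficient of $\tau$ with $f_u(1) = 1$.

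Only finitely many non-trivial elements of $G_{\rm ad}(k)$ lie in the image of
\begin{equation*}
   {\rm supp}(\mathfrak{z} f_S) \times {\rm supp}(f_u) \times \prod_{v \notin S \cup \{u\}} G(\mathcal{O}_v).
\end{equation*}
Each fixes a proper subvariety of the flag variety, so some Borel subgroup over a splitting field contains none of them. Its reduction at a suitable split place $w \notin S \cup \{u\}$ defines an Iwahori subgroup $I \subset G(\mathcal{O}_w)$ whose image contains none of them. Let $f_w$ be the character of $Z(k_w)I$ which extends $\omega_w$ and is trivial on $I$, extended by zero. Define $f_v$ likewise with $G(\mathcal{O}_v)$ at the remaining places, and let $f$ be the product of all these functions.

The series $\phi(g) = \sum_{\delta \in Z(k) \backslash G(k)} f(\delta g)$ is a cusp form, because of $f_u$, and $(\mathfrak{z} \phi)(1) = (\mathfrak{z} f_S)(1) \neq 0$. So there is a cuspidal $\Pi$ with $\mathfrak{z}(\Pi_S) \neq 0$, $\Pi_u \simeq \tau$ and $\Pi_w^I \neq 0$, which is unramified at the other places. By Step~2 and \eqref{product}, equation \eqref{poincare} holds for $\Pi_S$. This gives $\mathfrak{z}(\Pi_S) = 0$, a contradiction, and the claim follows.

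Every local pair $(F,\E)$ is the completion at a place $v_0$ of a global pair for which the decomposition group at $v_0$ has the same image in $\Delta$ as the whole Galois group: globalize, and pass to the decomposition field. Then $T$ and $G$ have the same rational characters over $k$ as over $F$. Thus $T(F)$ embeds as a closed subgroup of $T(k) \backslash T(\A_k)$, and each unramified character $\eta$ of $G(F)$ extends to an everywhere unramified character of $G(k) \backslash G(\A_k)$. A character of $Z(F)$ is the product of such an $\eta$ and a character of finite order. It is therefore the component at $v_0$ of
\begin{equation} \label{omega}
   \omega = \chi \eta \vert_{Z(\A_k)}, \qquad \chi \text{ of finite order on } T(k) \backslash T(\A_k).
\end{equation}
By (iii), in comparing two representations we may replace $\psi$ by a nearby $\Psi_{v_0}$. So \eqref{poincare} shows that $c(\pi,\psi) = c(\omega_\pi,\psi)$ depends only on $\omega_\pi$. In particular $c(\tau,\Psi_u)=1$ by Step~2, and for every global $\omega$ we have
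\begin{equation} \label{central}
   \prod_v c(\omega_v,\Psi_v) = 1.
\end{equation}

\medskip

{\sc Step 4}: $c$ is a root of unity. Keep $k$, $v_0$ and $\omega$ as in \eqref{omega}. For a finite separable extension $k'/k$, composing $\chi\eta$ with the norm map of $T$ gives a character $\omega'$ of $Z(k') \backslash Z(\A_{k'})$. By (iii) and \eqref{central}, the map
\begin{equation*}
   a \mapsto \prod_v c(\omega'_v,\psi_v^{a_v})/c(\omega'_v,\psi_v)
\end{equation*}
is independent of the $\psi_v$, and is a homomorphism with open kernel on the id\`ele class group of $k'$. It has finite order on the classes of degree zero. So in the $\Q$-vector space $\C(p^{-s})^\times \otimes \Q$ it equals $\kappa^{\deg a}$ for some $\kappa$, degrees being taken over $\F_p$. A place of $k$ which splits in $k'$ shows that $\kappa$ does not depend on $k'$.

First take $k'$ of genus at least $2$, with $\E$ and $\omega'$ everywhere unramified. Step~2 and \eqref{central} give $\kappa^{e} = 1$, where $e \neq 0$ is the degree of a canonical divisor. Thus $\kappa = 1$. Hence, for every $k'$, the class of $c(\omega'_v,\psi)$ modulo $\bmu$ is independent of $\psi$, and is trivial where $\E$ and $\omega'$ are unramified. Now take $k'$ in which $v_0$ splits completely and over which $\E$ and $\omega'$ are unramified away from $v_0$. Then \eqref{central} gives $c(\omega_{v_0},\psi)^{[k':k]} \in \bmu$.

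\medskip

{\sc Step 5}: the dependence on $\omega$. Put $\xi(\omega,\psi) = c(\omega,\psi)/c(1,\psi)$. By (ii) and Step~4, $c(\pi \otimes \eta,\psi)$ is a continuous function of the unramified character $\eta$ with values in $\bmu$, so it is constant. Thus $\xi$ depends only on the restriction of $\omega$ to the maximal compact subgroup $Z(F)^1$.

Fix global $k$, $\E$, $\Psi$, and let $A$ be the finite group $Z(k) \cap \prod_v Z(k_v)^1$. A character $(\omega_v)$ of $\prod_v Z(k_v)^1$ which is trivial on $A$ extends to $Z(k) \backslash Z(\A_k)$, and so $\prod_v \xi(\omega_v,\Psi_v) = 1$. Apply this to families supported at two and at three places. It follows that $\xi(\omega_v,\Psi_v)$ depends only on $\omega_v \vert_A$, through a homomorphism independent of $v$. That is, $\xi(\omega_v,\Psi_v) = \omega_v(z)$ for some $z \in A$.

By (iii), $z$ is a locally constant function of $\Psi_v$ for any one place $v$. By weak approximation it does not depend on $\Psi$. For $k = \F_p(t)$ and the trivial torsor we get an element $z \in {\bf Z}(\F_p)$ which computes $\xi$ for all trivial local torsors. It is fixed by $\Delta$, by (i). For any other $(k,\E)$, a place which splits $\E$ shows that we get the same element. The theorem follows, with $\zeta = c(1,\psi)$. \qed

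\section{Rational Euler products}

\noindent{\bf 4.1. Exponential sums.} Let $\D = \Z[\C^\times]$. For $a = \sum n_\beta [\beta]$ put $\|a\| = \sum |n_\beta|$, and identify $a$ with the sequence $a(N) = \sum n_\beta \beta^N$. A sequence lies in $\D$ if and only if $\exp(\sum a(N) t^N/N)$ is rational. An element of norm at most $D$ is determined among such elements by $a(1), \ldots, a(2D)$. The \emph{part} of $a$ on a subset of $\C^\times$ is the sum of the terms with $\beta$ in that subset. We use two known theorems.

\begin{itemize}
\item[(a)] (Skolem-Mahler-Lech). If an exponential sum $a$ with complex coefficients vanishes on an infinite set of positive integers, then its part on each coset of $\bmu$ vanishes at all but finitely many of them.
\end{itemize}

So for $z \in \widehat{\Z}$, either $a(N) = 0$ for all $N$ near $z$, or $a(N) \neq 0$ for all large $N$ near $z$. In the first case we say that $a$ \emph{vanishes at $z$}; this means that $\sum_{\zeta \in \bmu} n_{\beta\zeta} \zeta^z = 0$ for all $\beta$. For $a \in \D$, Galois conjugation shows that the condition is unchanged when $z$ is multiplied by a unit. In particular, if $a \in \D$ and $a(nP) = 0$ for infinitely many primes $P$, then $a(n) = 0$.

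\begin{itemize}
\item[(b)] (Evertse, van der Poorten-Schlickewei; see the appendix of \cite{fh}). Let $a \in \D$ be supported on algebraic integers of absolute value $R > 1$, and assume that it does not vanish at $z$. On a neighborhood of $z$ we have, for every $\epsilon > 0$, $|a(N)| \geq R^{(1-\epsilon)N}$ for all large $N$.
\end{itemize}

\para{4.2} In what follows $\chi$ runs over the irreducible characters of $\Gamma$. For a $\Gamma$-curve $X$ over $\F_q$ put
\begin{equation*}
   t_{X,\chi}(M) = \sum_{d_x \mid M} d_x \, \chi(g_x^{M/d_x}).
\end{equation*}
This element of $\D$ is the alternating sum of the Frobenius eigenvalues on $H_c^*(X_{\overline{\F}_q},\chi)$. A pair $(X,X')$ of $\Gamma$-curves is \emph{pure} if each $u_\chi = t_{X,\chi} - t_{X',\chi}$ is supported on numbers of absolute value $q^{1/2}$.

Given class functions $\delta_d$ for $d \mid n$, put $C_j(g) = \sum_{i \mid j} \mu(i) \delta_{ni/j}(g^i) = \sum_\chi C_{j,\chi} \chi(g)$. As in \eqref{mobius}, we have $\delta_d(g) = \sum_{j \mid n/d} C_j(g^{n/dj})$, and hence
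\begin{equation} \label{count}
   \sum_{d_x \mid n} d_x \, \delta_{d_x}(g_x) = \sum_{j \mid n} \sum_\chi C_{j,\chi} \, t_{X,\chi}(n/j).
\end{equation}

Fix a field isomorphism $\C \simeq \overline{\Q}_p$. For a finite extension $K$ of $\Q_p$, let $H = H(K)$ be the group of $h \in \C^\times$ some positive power of which lies in $K$. The group $\C^\times/H$ is uniquely divisible. Recall that $K$ has only finitely many extensions of each degree.

\para{4.3. Lemma} (Isolated zeros). \emph{Fix $K$ and an integer $B \geq 2$. For every sufficiently large power $q$ of $p$ there is a pure pair $(X,X')$ with field of constants $\F_q$, with all $t_{X',\chi}$ supported on $H$, and there are numbers $\alpha_\chi \notin H$ of degree greater than $B$ over $K$, such that:
\begin{enumerate}
   \item $\alpha_\chi$ has coefficient $-1$ in $t_{X,\chi}$;
   \item if $\alpha'$ is in the support of $t_{X,\chi'}$ and $\alpha'^{\,j'} \in \alpha_\chi^{\,j} H$ with $j,j' \geq 1$, then $\chi' = \chi$, $\alpha' = \alpha_\chi$ and $j' = j$.
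\end{enumerate}
}

\medskip

\noindent\emph{Proof.} We may enlarge $K$. Take an affine $\Gamma$-curve $U$ with field of constants $\F_p$, and a function $\xi$ which makes it finite \'etale over an open subset $U_0$ of $\A^1$. Fix $f_0 \in \mathcal{O}(U)$ whose pole order at each boundary point is prime to $p$ and exceeds the upper ramification breaks of the $\Gamma$-cover. Enlarge $K$ so that it contains $\bmu_{p^2|\Gamma|}$ and the supports of the $t_{U',\chi}$, where $U'$ is the cover $y^p - y = f_0$. Let $b > \max(7,p)$ be a prime such that a primitive $b$-th root of unity has degree greater than $B$ over the residue field of $K$. Let $W \subset \mathcal{O}(U)$ be a Riemann-Roch space which interpolates arbitrary values at any eight geometric points.

Consider the variety $\mathcal{P}$ of pairs $(Q,f)$, where $f \in W$ and $Q$ is a monic separable polynomial of degree $b$ with roots in $U_0$. Let $U_Q$ be the complement of the zeros of $Q(\xi)$. The Witt vector $(f_0, \, f + 1/Q(\xi))$ defines a cyclic cover $X \to U_Q$ of degree $p^2$, and a character $\eta$ of that order. Let $X'$ be the subcover of degree $p$, an open subset of $U'$. By the choice of $f_0$ both are $\Gamma$-curves. For $a$ prime to $p$, the sheaf $\chi \otimes \eta^a$ has no inertia invariants at any point outside $U_Q$. So
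\begin{equation*}
   \mathcal{H}_{\chi,a} = H_c^1(U_Q \otimes \overline{\F}_p, \chi \otimes \eta^a)
\end{equation*}
is pure of weight one, of bounded dimension greater than $6$, and dual to $\mathcal{H}_{\bar\chi,-a}$ up to a Tate twist. The difference $t_{X',\chi} - t_{X,\chi}$ is the sum of the Frobenius eigenvalues of the $\mathcal{H}_{\chi,a}$, $a \in (\Z/p^2)^\times$. Thus $(X,X')$ is pure, and $t_{X',\chi}$ is supported on $H$.

The $\mathcal{H}_{\chi,a}$ form lisse sheaves on a dense open subset of $\mathcal{P}$. Since $a \not\equiv -a \bmod p^2$, the indices fall into dual pairs. Choose one sheaf $\mathcal{H}_i$ from each pair, including all the $\mathcal{H}_{\chi,1}$.

\emph{The geometric monodromy group maps onto $\prod_i {\rm PGL}(\mathcal{H}_i)$.} To see this, average over $f \in W(\F_q)$ a product of at most eight sums $q^{-1/2} \sum_{x \in U_Q(\F_q)} \chi(g_x) \eta^a(x)$. A tuple of points contributes only if, at each point which occurs, the exponents $a$ add up to $0$ modulo $p$. So each point occurs at least twice, and only perfect matchings survive as $q \to \infty$. A matched pair contributes the limit of $q^{-1} \sum_x \chi\chi'(g_x) \eta^{a+a'}(x)$. This is $1$ if $(\chi',a') = (\bar\chi,-a)$ and $0$ otherwise. Hence the joint moments of order at most eight of the normalized traces of the $\mathcal{H}_i$ tend to those of independent standard complex Gaussians. These traces are bounded, so removing a proper closed subset of $\mathcal{P}$ changes nothing.

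By Deligne's theorem \cite{de}, the geometric monodromy group is reductive, and the limits are the dimensions of its invariants in the corresponding tensor products. Thus $\mathcal{H}_i^{\otimes 4}$ has an endomorphism algebra of dimension $24$. A reductive subgroup of $\GL_N$, $N \geq 5$, with this property contains ${\rm SL}_N$ (Theorem~1.4 of \cite{gt}). The fourth moments show that the irreducible modules $\mathfrak{sl}(\mathcal{H}_i)$ are pairwise non-isomorphic. The Lie algebra of the image in $\prod_i {\rm PGL}(\mathcal{H}_i)$ is a submodule of their sum which projects onto each of them, so it is the whole sum.

Fix a bound $C$. Consider the relations
\begin{equation} \label{relation}
   (\alpha_1/\alpha_2)^e = (\alpha_3/\alpha_4)^{e'} \qquad (1 \leq e \leq C, \ 0 \leq e' \leq C),
\end{equation}
where $\alpha_1,\alpha_2$ are two different members of the list of eigenvalues of one $\mathcal{H}_i$, and $\alpha_3,\alpha_4$ are members of the list of one $\mathcal{H}_{i'}$. Exclude the tautological relations, in which $e=e'$ and the two ordered pairs of members coincide. The others define a proper closed subvariety of $\prod_i {\rm PGL}(\mathcal{H}_i)$. It meets every coset of the compact, Zariski dense image of the geometric fundamental group in a set of measure zero. By Chebotarev's theorem, the proportion of points of $\mathcal{P}(\F_q)$ whose Frobenius lies in it tends to $0$. The proportion with $Q$ irreducible tends to $1/b$. For large $q$ we can thus choose a point with $Q$ irreducible at which all relations \eqref{relation} are tautological.

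Modulo the maximal ideal of $\overline{\Z}_p$, the character $\eta$ is trivial, and so
\begin{equation*}
   L(U_Q,\chi\eta,t) \equiv L(U,\chi,t) \prod_{Q(\xi(x)) = 0} \det(1 - \chi(g_x) t^{d_x}).
\end{equation*}
Here $L(U,\chi,t)$ reduces to a polynomial, and $b$ divides every $d_x$ in the product. Hence $\mathcal{H}_{\chi,1}$ has an eigenvalue $\alpha = \alpha_\chi$ which is a unit whose residue has order divisible by $b$. Its degree over $K$ exceeds $B$. If $\tau \in {\rm Gal}(\overline{\Q}_p/K)$ lifts the Frobenius, then $\tau^2 \alpha \neq \alpha$. The automorphism $\tau$ permutes the eigenvalues of each $\mathcal{H}_{\chi',a}$, and $\tau h/h \in \bmu$ for $h \in H$.

All our eigenvalues belong to a curve of bounded genus. So they have bounded degree over $\Q$, and their slopes at the places above $p$ lie in a finite set independent of $q$. We take $C$ large in terms of these bounds. Then $\tau\alpha/\alpha$ is not a root of unity, by \eqref{relation} with $e'=0$, and so $\alpha \notin H$. This ratio has absolute value $1$ at all places not above $p$. By Kronecker's theorem it has non-zero valuation at some place above $p$.

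Now suppose that $\alpha'^{\,j'} \in \alpha^j H$; we may take $j$ and $j'$ coprime. Then $\alpha' \notin H$, so $\alpha'$ is an eigenvalue of some $\mathcal{H}_{\chi',a}$, and
\begin{equation*}
   (\tau\alpha/\alpha)^j \in (\tau\alpha'/\alpha')^{j'} \bmu.
\end{equation*}
The slopes bound $j$ and $j'$, and the degree bounds the order of the root of unity. We obtain a relation \eqref{relation}, which must be tautological. So $j = j'$, and $\mathcal{H}_{\chi',a}$ is $\mathcal{H}_{\chi,1}$ or its dual. In the second case $(q/\alpha', q/\tau\alpha') = (\tau\alpha,\alpha)$, which contradicts $\tau^2\alpha \neq \alpha$. In the first case $\alpha'$ and $\alpha$ are the same member of the list. This proves (1) and (2). \qed

\para{4.4. Lemma} (Finitely many curves suffice). \emph{Fix $q$ and $J$. There is a finite set $\mathcal{X}$ of $\Gamma$-curves over $\F_q$ with the following property. Let $n$ run through an infinite set of positive integers, and let $\delta_{n,d}$, $d \mid n$, be uniformly bounded class functions. If $\sum_{d_x \mid n} d_x \, \delta_{n,d_x}(g_x)$ is bounded for every $X \in \mathcal{X}$, then $\delta_{n,n/j} \to 0$ for $j \leq J$, $j \mid n$.}

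\medskip

\noindent\emph{Proof.} By compactness it suffices to treat the $n$ in a neighborhood of a given $z \in \widehat{\Z}$. Let $\mathcal{J}$ be the set of divisors of $z$ which are at most $J$, and let $w$ be their least common multiple. A pure pair gives a row $(u_\chi(Mw/j))_{j \in \mathcal{J},\chi}$ of exponential sums in $M$. We claim that some square matrix made of such rows has a determinant which does not vanish at $z/w$.

Assume this, and let $\mathcal{X}$ contain the curves involved. In \eqref{count} we have $C_j = O(n)$. So each of the chosen pairs gives
\begin{equation*}
   \sum_{j \in \mathcal{J}} \sum_\chi C_{j,\chi} \, u_\chi(n/j) = O(n^2 q^{n/(2J+2)}).
\end{equation*}
By purity and (b), the determinant at $M = n/w$ is at least $q^{-\epsilon n} \prod_{j,\chi} q^{n/2j}$ in absolute value. Cramer's rule gives $C_{j,\chi} \, q^{n/2j} = O(n^2 q^{\epsilon n + n/(2J+2)})$. Thus $C_j \to 0$ for $j \in \mathcal{J}$, and the lemma follows. It remains to prove the claim.

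{\sc Case 1}: $z$ has finitely many divisors. Then $z$ is a positive integer $N$ times a unit. By \S~4.1 it is enough to make the determinant non-zero at $M = N/w$. If this is impossible, there is a non-zero vector $(C_{j,\chi})$ orthogonal to all rows at $M = N/w$. Put $C_j = 0$ for $j \notin \mathcal{J}$, define $\delta_d$ for $d \mid N$ as in \S~4.2, and put $\delta_d = 0$ for $d \nmid N$. Then $\sum d_x \delta_{d_x}(g_x)$ has the same value on the two curves of any pure pair.

Take an affine $\Gamma$-curve $U$ with a point $x$ of type $(d,g)$. If $f \in \mathcal{O}(U)$ has poles of large order prime to $p$ at all boundary points, then the cover $y^p - y = f$ and $U$ form a pure pair. The values of $f$ at the points of degree at most $N$ can be prescribed. Changing only the value at $x$, so that $x$ passes from split to inert, gives $\delta_d(g) = \delta_{pd}(g^p)$. Iterating, all $\delta_d$ vanish, a contradiction.

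{\sc Case 2}: $z$, and hence $z/w$, has arbitrarily large divisors. The exponential sums with complex coefficients, modulo those vanishing at $z/w$, form an integral domain. If the claim fails, there are exponential sums $A_{j,\chi}$, not all vanishing at $z/w$, such that $\sum A_{j,\chi}(M) u_\chi(Mw/j)$ vanishes at $z/w$ for every pure pair. Let $K$ contain their supports. Take a large divisor $m$ of $z/w$ and the pair of Lemma~4.3 over $\F_{q^m}$. As a function of $M' = M/m$, the part of the sum on $\alpha_\chi^{w/j} H$ is $-m A_{j,\chi}(mM') \alpha_\chi^{M'w/j}$. By (a), every $A_{j,\chi}$ vanishes at $z/w$, a contradiction. \qed

\para{4.5} A \emph{family} over $\F_q$ is a collection of elements $\rho_{d,g} \in \D$ of bounded norm, depending only on $d$ and the class of $g$. It is \emph{rational} if
\begin{equation*}
   S_X(N) = \sum_{d_x \mid N} d_x \, \rho_{d_x,g_x}(N/d_x)
\end{equation*}
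lies in $\D$ for every $\Gamma$-curve $X$ over $\F_q$. This property survives a change of $\rho_{d}$ for finitely many $d$. A family is \emph{standard} if it comes from a finite product \eqref{standard}, with no restriction on $j$. A standard family is rational, and is supported in a finite extension of $\Q_p$. In these terms, we must show that a rational family over $\F_p$ agrees for almost all $d$ with a standard one, and bound $j$.

\bigskip

\noindent{\bf Lemma.} \emph{Let $\rho$ be a rational family, supported on a subgroup of $\C^\times$ whose torsion has finite order $w$. Assume that for each $n$ there are infinitely many $a \equiv 1 \bmod w$ such that $\rho_d = 0$ whenever $d \mid na$ and $d \nmid n$. Then $\rho_d = 0$ for almost all $d$.}

\medskip

\noindent\emph{Proof.} Let $D$ bound the norms, and take $\mathcal{X}$ from Lemma~4.4 with $J = D$. Suppose that $\rho_{d_0,g_0} = \sum n_\beta [\beta]$ is non-zero, and fix $\beta$ in its support. For some $1 \leq e \leq D$ the number $\lambda = \sum_{\zeta \in \bmu} n_{\beta\zeta} \zeta^e$ is non-zero. It belongs to a finite set which depends only on $w$ and $D$. Put $n = d_0 e$. For the integers $a$ of the hypothesis we have
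\begin{equation*}
   S_X(na) = \sum_{d_x \mid n} d_x \, \rho_{d_x,g_x}(na/d_x).
\end{equation*}
Both sides are exponential sums in $a$. By (a), their parts on $\beta^e \bmu$ agree for a large such $a$ and all $X \in \mathcal{X}$. Divide these parts by $\beta^{ea}$. We obtain class functions $\delta_{n,d}$, bounded by $D$, with $|\sum d_x \delta_{n,d_x}(g_x)| \leq \|S_X\|$ and $\delta_{n,n/e}(g_0) = \lambda$. By Lemma~4.4 this can happen for only finitely many $d_0$. \qed

\para{4.6.} \emph{Proof of Theorem~3.4.} Let $\rho$ be a rational family over $\F_p$ with norms at most $D$.

\medskip

{\sc Step 1}: $\rho$ is supported in a finite extension of $\Q_p$. Take $\mathcal{X}$ from Lemma~4.4 with $J = 2D$. Regard the formulas for $S_X(N)$, $X \in \mathcal{X}$, as linear equations in the unknowns $\rho_{N/e,g}(e)$ with $e \mid N$ and $e \leq 2D$. By the lemma there is $N_0$ such that, for $N > N_0$, the homogeneous equations have no non-zero solution.

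Let $K_0/\Q_p$ be a finite extension containing the supports of $S_X$ and $t_{X,\chi}$ for $X \in \mathcal{X}$, and of $\rho_{d,g}$ for $d \leq N_0$. We show by induction on $N = de$ that $\rho_{d,g}(e) \in K_0$; this is clear for $N \leq N_0$. If $e > 2D$, the first $2D$ values of $\rho_{d,g}$ lie in $K_0$. So $\rho_{d,g}$ is Galois invariant over $K_0$, and $\rho_{d,g}(e) \in K_0$. The values with $e \leq 2D$ are then the unique solution of linear equations over $K_0$. It follows that $\rho$ is supported in the compositum $K$ of the extensions of $K_0$ of degree at most $D$. Put $H = H(K)$.

\medskip

{\sc Step 2}: behavior along large primes. Fix a non-principal ultrafilter on the set of primes $P$. In the ultrapower ${}^*\C$, let $\Omega$ be the field generated by $\C$ and the sequences $(h^P)_P$, $h \in H$. By (a), numbers $\alpha$ in distinct cosets of $H$ give sequences $(\alpha^P)_P$ which are linearly independent over $\Omega$.

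We claim that $(\rho_{dP,g}(e))_P \in \Omega$ for all $d$, $e$ and $g$. Repeat the induction of Step~1 on $n = de$, now with the equations for $N = nP$. The sequences $S_X(nP)$, $X \in \mathcal{X}$, lie in $\Omega$, and so do the contributions of the points of degree dividing $n$. So do the coefficients $dP \cdot \#\{x \text{ of type } (dP,g)\}$, by \eqref{count}. If $e > 2D$, the ultraproduct of the $\rho_{dP,g}$ is a divisor on ${}^*\C^\times$ of norm at most $D$ whose first $2D$ power sums lie in $\Omega$. It is then invariant under ${\rm Aut}({}^*\C/\Omega)$, and its $e$-th power sum lies in $\Omega$. The values with $e \leq 2D$ are the unique solution of linear equations over $\Omega$. This proves the claim.

\medskip

{\sc Step 3}: for all large $m$, the family $\rho'_d = \rho_{md}$ over $\F_{p^m}$ is standard for almost all $d$. This family is rational. Take $X$ over $\F_{p^m}$ from Lemma~4.3, and form $S_X$ and $C_j(M)$ for $\rho'$. For $P \nmid n$, \eqref{count} gives
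\begin{equation*}
   S_X(nP) = \sum_{j \mid n} \sum_\chi \Bigl( C_{j,\chi}(nP/j) \, t_{X,\chi}(nP/j) + C_{jP,\chi}(n/j) \, t_{X,\chi}(n/j) \Bigr).
\end{equation*}
By \eqref{mobius} and Steps~1 and~2, all the coefficients $C$ here lie in $\Omega$. Let $S^{j,\chi}$ be the part of $S_X$ on the coset $\{\beta : \beta^j \in \alpha_\chi H\}$. It is zero for almost all $j$. Use the linear independence of Step~2 and Lemma~4.3 to compare the terms belonging to the $n$-th power of this coset. We get
\begin{equation*}
   S^{j,\chi}(nP) = \begin{cases} -C_{j,\chi}(nP/j) \, \alpha_\chi^{nP/j} & \text{if } j \mid n, \\ 0 & \text{otherwise.} \end{cases}
\end{equation*}
This holds along every ultrafilter, hence for all large $P$, given $n$.

By \S~4.1, the second line shows that $S^{j,\chi}(n) = 0$ when $j \nmid n$. So $S^{j,\chi}$ is invariant under translation by $\bmu_j$, and the sequence $-j^{-1} S^{j,\chi}(jM) \alpha_\chi^{-M}$ lies in $\D$. Write it as $\sum_h n_{j,\chi,h} h^M$, and let $\rho^{\rm st}$ be the standard family with $V_{j,h} = \sum_\chi n_{j,\chi,h} \chi$. By the first line and \eqref{mobius}, $\rho'_{dP}(e) = \rho^{\rm st}_{dP}(e)$ for fixed $d$, $e$ and large $P$. As the norms are bounded, $\rho'_{dP} = \rho^{\rm st}_{dP}$ for fixed $d$ and large $P$. Now apply Lemma~4.5 to $\rho' - \rho^{\rm st}$, with $a$ running over the large primes congruent to $1$ modulo $w$.

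\medskip

{\sc Step 4}: the bound on $j$. Choose an injective homomorphism from $\C^\times$ to the unit circle which is the identity on $\bmu$. Applied to a standard family, it gives the standard family with each $h$ replaced by its image. So to bound the $j$ which occur in $\rho^{\rm st}$, we may assume that all supports lie on the unit circle. Then \eqref{mobius} gives $|C_j(M)| \leq 2\sqrt{j} \, D$ for large $M$. The mean square of $C_j(M)(g)$ over $M$ and $g$ is $j^2 \sum_{\chi,h} n_{j,\chi,h}^2$. Hence only $j \leq 4D^2$ occur.

\medskip

{\sc Step 5}: descent to $\F_p$. In Step~3 take for $m$ a large prime $\ell > 4D^2$ such that $\ell \nmid |\Gamma|$ and $\bmu_\ell \not\subset K$. Write $\C^\times = \bmu_{\ell^\infty} \times \Lambda$ with $K^\times \subset \Lambda$. The projection onto $\Lambda$ fixes $\rho'$. Since $\ell$ is prime to $|\Gamma|$ and to every $j$ which occurs, it takes $\rho^{\rm st}$ to a standard family. So we may assume that all the $h$ lie in $\Lambda$.

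Replacing each $h$ by its $\ell$-th root in $\Lambda$, we get a standard family over $\F_p$, supported on $\Lambda$, which agrees with $\rho$ for almost all multiples $d$ of $\ell$. Subtract it from $\rho$, and change finitely many terms so that the difference vanishes for all multiples of $\ell$. The difference is supported on $\Lambda \cap K'^\times$ for a finite extension $K'$ of $\Q_p$. The torsion of this group has finite order $w$ prime to $\ell$. Lemma~4.5, with $a$ running over the powers of $\ell$ congruent to $1$ modulo $w$, completes the proof. \qed

\section{Asai factors, root numbers and inner forms}

\noindent{\bf 5.1. Asai factors are determined at the split places.} Consider a rule with the properties of \cite{hl}, multiplicativity being understood for all constituents of an induced representation, and complete it by the Rankin-Selberg factor for $E = F \times F$. It is a system with Euler factors $L(s,\pi,r_{\mathcal{A}})$. By Theorem~3.3 it is the Galois Asai factor times $\zeta \omega_\pi(z)$, and this constant can be read off on the principal series. So we recover the uniqueness theorem of \cite{hl}. In fact nothing needs to be prescribed at the non-split places.

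\bigskip

\noindent{\bf Corollary.} \emph{In the Asai case of degree $m$, let $\gamma$ be a system whose Euler factor for $E = F^m$ is $\det(1 - q^{-s} g_1 \otimes \cdots \otimes g_m)^{-1}$. Assume that the number of poles in $\C^\times$ of $L^S(s,\Pi)$, as a function of $q_k^{-s}$, is bounded independently of $k$, the cuspidal $\Pi$ and $S$; here $\F_{q_k}$ is the field of constants of $k$. Then there are $e \in \{0,1\}$, $z \in \F_p^\times$ and roots of unity $\zeta$ such that
\begin{equation*}
   \gamma(s,\pi,\psi) = \zeta(F,E,\psi) \, \omega_\pi(z) \, \gG(s,{}^\otimes{\rm I}(\sigma) \otimes \eta_{E/F}^e,\psi)
\end{equation*}
for all $E/F$, $\pi$ and $\psi$, where $\eta_{E/F}$ is the sign character of $E/F$.}

\medskip

\noindent\emph{Proof.} Let $V_{j,h}$ be as in \S~3.5. We first show that its restriction to $\Gamma_\nu$ is a true character. Let $K$ contain the $h$ which occur and $\bmu_{|\Gamma_\nu|}$. Apply Lemma~4.3 with $q = p^f$, where $f$ is a large prime, so that the $h^f$ are distinct. For the resulting cuspidal $\Pi$ and large $S$, the function $L^S(s,\Pi)$ is rational in $Y = q^{-s}$ with coefficients in $K$. By the lemma, its order at a solution of $\alpha_\chi h^f Y^j = 1$ is exactly the multiplicity of $\chi$ in $V_{j,h}$. Such a solution has more than $B$ conjugates over $K$. As $B$ is arbitrary, the multiplicity is not negative.

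By the hypothesis at the split places, $V_{j,h}$ vanishes on $\widehat{G}$ unless $(j,h) = (1,1)$. A true character of degree zero is zero, so these $V_{j,h}$ vanish on every $\Gamma_\nu$, hence on $\LG$. The restriction of $V_{1,1}$ to $\Gamma_\nu$ is a true character which extends the irreducible character $(\C^n)^{\otimes m}$ of a normal subgroup with quotient $S_m$. So it is $r_{\mathcal{A}}$ or $r_{\mathcal{A}} \otimes {\rm sgn}$. For large $\nu$ this determines $V_{1,1}$. \qed

\para{5.2. The roots of unity in the quadratic case.} Let $\Delta$ have order two, so that a torsor is a quadratic algebra $E/F$. Let $n(\psi)$ be the conductor exponent of $\psi$, and put $\lambda(E/F,\psi) = \varepsilon(1/2,\eta_{E/F},\psi)$. Together with Theorem~3.3, the next result lists all systems in the setting of \cite{hl}.

\bigskip

\noindent{\bf Proposition.} \emph{The functions $\zeta$ which occur in Theorem~3.3 are exactly
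\begin{equation*}
   \epsilon^{\,d \, n(\psi)} \, \lambda(E/F,\psi)^e \, \eta_{E/F}(a), \qquad \epsilon = \pm 1, \quad e \in \{0,1\}, \quad a \in \F_p^\times.
\end{equation*}
}

\noindent\emph{Proof.} These functions have the properties listed after Theorem~3.3. Conversely, for a quadratic algebra $k'/k$, the local characters $x \mapsto \zeta(\psi^x)/\zeta(\psi)$ form a Hecke character $\kappa$ of finite order. At a place unramified in $k'$ it is unramified, with a value depending only on the degree and the splitting type. For $k = \F_p(t)$ and $k' = k \times k$, Chebotarev's theorem gives $\kappa = \epsilon^{\deg}$, and the product formula gives $\epsilon^2 = 1$. In general $\kappa \epsilon^{\deg}$ is then trivial at the split places, so it is a power $\eta_{k'/k}^e$. We can take the same $e$ for all $k'/k$, since a fixed geometric quadratic extension of $\F_p(t)$ has inert places of every large degree.

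After dividing by the first two factors, $\zeta$ is independent of $\psi$ and trivial for unramified $E/F$. If $p=2$, each quadratic extension of $\F_q((1/t))$ comes from an \'etale cover of $\A^1$, so $\zeta = 1$. If $p$ is odd, the ramified extensions $E/F$ with given $d$ are all isomorphic; let $\zeta_d$ be the value on them. The curves $y^2 = Q(t)$, with $Q$ irreducible over $\F_p$, give $\zeta_1^2 = 1$ and $\zeta_d = \zeta_1^d$. So $\zeta = \eta_{E/F}(a)$, where $a$ has Legendre symbol $\zeta_1$. \qed

\para{5.3. Inner forms.} Suppose that $\gamma$ is also defined for the twists of $G$ by $G_{\rm ad}$-torsors $b$, and that (i)--(iii) hold for these groups, as does (v) for their cuspidal representations. \emph{Then the formula of Theorem~3.3 holds for all of them, with $\zeta$ depending also on $b$.}

Indeed, a family of local classes, almost all trivial, comes from a global class if and only if its Kottwitz invariants have sum zero in the Galois coinvariants of $\pi_1(G_{\rm ad})$ (see \cite{bk}). With $k$ and $v_0$ as in \eqref{omega}, a local class $b$ thus extends to a global one which is trivial outside $v_0$ and one split place $v_1$. The argument of Step~3 of \S~3.5 applies to inner forms without change. So $c$ depends only on $b$, $\omega$ and $\psi$, and the quotient $c' = c(b,\omega,\psi)/c(1,\omega,\psi)$ satisfies the product formula.

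Let $v_0$ split completely in an extension of degree $N = |\pi_1(G_{\rm ad})|$. Over it, the family equal to $b$ above $v_0$ and trivial elsewhere is global, so $c'^N = 1$. As in Step~5, $c'$ depends only on $\omega \vert_{Z(F)^1}$. This restriction can be prescribed at $v_0$ and made trivial at $v_1$, by compensating at a third place. Hence $c'$ is independent of $\omega$.

\para{5.4. A note on boundedness.} \emph{Theorem~3.3 is false without the boundedness condition in (iv)}, even for rules independent of $\pi$.

Enumerate the connected smooth complete curves over $\F_p$ as $X_1 = \mathbb{P}^1, X_2, \ldots$, and fix $l$. Choose a multiple $w$ of $l!$ such that the $w$-th powers of the Frobenius eigenvalues of $X_1, \ldots, X_l$ generate a torsion-free group $\Lambda$. Let $m$ have more than $l+2$ divisors, and put $V = p^{-wms}$. For $i \mid m$ and $\lambda \in \Lambda$, let $\Theta_{i,\lambda}$ be the product of the systems $\gG((m/i)s + s_0,1,\psi)$, where $p^{-s_0}$ runs over the $wi$-th roots of $\lambda$. Its complete $L$-function on a curve with eigenvalues $\alpha$ is $\prod (1 - \alpha^{wi} \lambda V)^{\pm 1}$. For $d \leq l$, its factors $L(s)$ and $L^\vee(1-s)$ are $(1 - \lambda V)^{-d}$ and $(1 - (p^{wi} \lambda V)^{-1})^{-d}$.

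Consider a product of the $\Theta_{i,\lambda}$ with exponents given by elements $a_i \in \Z[\Lambda]$. Requiring that its $L$-functions on $X_1, \ldots, X_l$ and its two local factors for $d \leq l$ be $1$ imposes $l+2$ linear equations on the $a_i$. They have a non-zero solution over the domain $\Z[\Lambda]$. Let $\Theta_l$ be the square of the resulting product. Replacing $\psi$ by $\psi^x$ multiplies that product by $\kappa^{d \, {\rm ord}(x)}$ for a fixed $\kappa$, and the functional equation on $\mathbb{P}^1$ gives $\kappa^2=1$. So $\Theta_l$ is independent of $\psi$ and trivial for $d \leq l$, and both of its complete $L$-functions are $1$ on $X_1, \ldots, X_l$. Every product $\prod_l \Theta_l^{N_l}$ is therefore finite on each local and each global field, and satisfies (i)--(v) apart from boundedness.

Finally, $\Theta_l$ has zeros or poles in $\C^\times$ when $d = wm$. Let $i$ be minimal with $a_i \neq 0$, and let $\zeta$ be a primitive $(m/i)$-th root of unity. In the variable $q^{s}$, the part of the divisor of $\Theta_l$ on $\zeta\Lambda$ is $2wi \, (1 - [p^{wi}]) \, a_i \, [\zeta] \neq 0$. If $N_l$ grows quickly along a sparse sequence and vanishes elsewhere, the unramified $\gamma$-factors of the product have an unbounded number of zeros and poles in $\C^\times$, as functions of $q^{s}$ and counted with multiplicity. This is impossible for a rule of the form \eqref{main}.

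\end{document}
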